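\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\title[Homology of complexes of finite Verma modules]{Homology of the complexes of finite Verma modules for $K'_4$, $CK_6$ and $E(5,10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
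We prove an exactness theorem for complexes of finite Verma modules over a class of $\Z$-graded Lie superalgebras, by identifying them with Tate resolutions of homogeneous vector bundles. We recover the homology of the complexes for $K'_4$, complete its computation for $CK_6$, and determine it for the exceptional de Rham complexes of $E(5,10)$. As an application we find the rank of the irreducible quotient of every degenerate finite Verma module for $CK_6$.
\end{abstract}
\maketitle

\section{Introduction}
For many conformal superalgebras and Lie superalgebras of vector fields, the study of irreducible modules passes through finite Verma modules, and the reducible Verma modules fit into infinite complexes. Such complexes were constructed for $K_N$ in \cite{BKL1}, for $CK_6$ in \cite{BKL2} and for $K'_4$ in \cite{BC}. For $E(3,6)$ they appear in \cite{KR1}, for $E(3,8)$ in \cite{KR2,CCK3}, for $E(4,4)$ in \cite{CCK2}, and for $E(5,10)$ in \cite{KR2,R,CCK1}.

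Their homology has been studied one algebra at a time. Kac and Rudakov treated $E(3,6)$ with spectral sequences \cite{KR1}, and $K_N$ was treated with differential forms \cite{BKL1}. Bagnoli \cite{B1} proved that the complexes for $K'_4$ are exact except at two modules, where the homology is the trivial representation. In \cite{B2} she obtained the analogous result in two of the three quadrants for $CK_6$. The remaining quadrant \textbf{B} and the complexes of $E(5,10)$ are left there as open problems, and we know of no later solution.

Here we extend the theorem of \cite{B1} to a class of Lie superalgebras and solve both problems. Our general result is Theorem \ref{general}. It attaches an exact complex of finite Verma modules to a suitable homogeneous bundle on the highest weight orbit in $\PP(\g_{-1})$, and shows that any complex of the same shape is a rescaling of this one. The only input about $\g_{>0}$ is the existence of morphisms of degree one at the far end of the complex.

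The homology for the three algebras of the title is given in Theorem \ref{main}. For $CK_6$ the complexes are exact throughout quadrant \textbf{B}. For $E(5,10)$ the complexes made of morphisms of degree $1$, $4$, $7$ and $11$ are exact except at seven places. At each of these the homology is the trivial module, the coadjoint module, or a nonsplit extension of the two. The proof also yields the morphisms of degree $4$, $7$ and $11$ without any calculation of singular vectors. We do not treat the complexes of \cite{CCK1} which involve morphisms of degree $2$ or $3$, and our hypotheses exclude $E(4,4)$.

The method adapts the Tate resolutions over exterior algebras of \cite{BGG,EFS}. The graded Clifford algebra of a quadric was used in a similar way by Kapranov \cite{Kap}, and the bundles in Theorem \ref{general} are supernatural in the sense of \cite{ES}. Building complexes from bundles on the variety of square-zero odd elements is also the idea of the pure spinor formalism \cite{EHS,HNSW}. In that language Cederwall \cite{Ced} computed the cohomology of the scalar superfield for $SL_5$, and of some related superfields, and found a link with the coadjoint module of $E(5,10)$. His work anticipates our description of the complexes called $\cA_0$ and $\cA_1$ below.

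Section 2 fixes the setting, and Sections 3 and 4 recall the three superalgebras and their complexes. Section 5 collects the facts on homogeneous bundles that we use. The homology is computed in Section 6 and the ranks in Section 7.

\section{Preliminaries on finite Verma modules}
Let $\g=\bigoplus_{j\in\Z}\g_j$ be a complex Lie superalgebra and put $V=\g_{-1}$. We always assume the following.
\begin{description}
\item[H1] Each $\g_j$ is finite-dimensional and has the parity of $j$. The subalgebra $\g_{<0}$ is finite-dimensional and is generated by $V$.
\item[H2] $\g_0=\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and $\mathfrak z$ central in $\g_0$. The $\g_0$-module $V$ is irreducible of dimension greater than $1$, and $[v,v]=0$ for a highest weight vector $v\in V$.
\end{description}
Let $G$ be the simply connected group with Lie algebra $\mathfrak s$. Let $Y\subset\PP(V)$ be the $G$-orbit of the highest weight line, and $\nu=\dim Y$. Then $[v,v]=0$ for every $[v]\in Y$.

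We write $U=U(\g_{<0})=\bigoplus_{a\ge0}U_a$, with $U_1=V$. If $\mathfrak z$ acts on $V$ by the character $\zeta$, it acts on $U_a$ by $a\zeta$. A \emph{graded} $\g$-module is a module $N=\bigoplus_a N_a$ with $\g_jN_a\subset N_{a-j}$, $\dim N_a<\infty$, and $N_a=0$ for $a\ll0$. Its \emph{character} is $\ch N=\sum_a\dim N_a\,s^a$. We disregard changes of parity.

Let $F$ be a finite-dimensional irreducible $\g_0$-module, on which $\g_{>0}$ acts by zero. The \emph{finite Verma module} is
\[
\Ind F=U(\g)\otimes_{U(\g_{\ge0})}F=\bigoplus_{a\geq 0} U_a\otimes F .
\]
It has a unique maximal graded submodule, and we denote the quotient by $I(F)$. When $F=F(\mu)$ has highest weight $\mu$ we write $M(\mu)$ and $I(\mu)$. A vector is \emph{singular} if $\g_{>0}$ kills it. A $U$-linear map $\Ind F\to\Ind F'$ has \emph{degree} $a$ if it sends $F$ into $U_a\otimes F'$. A \emph{morphism} is a map of $\g$-modules.

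\begin{lem}\label{basic}
\begin{enumerate}
\item The lowest nonzero component of a graded $\g$-module consists of singular vectors.
\item A $U$-linear, $\g_0$-equivariant map $\varphi$ from $\Ind F$ to a $\g$-module is a morphism if $\varphi(F)$ consists of singular vectors.
\item Let $\mu,\mu'$ be the highest weights of $F,F'$ for $\mathfrak s$. If $\dim V_{\mu-\mu'}\le1$, then any two nonzero $U$-linear $\mathfrak s$-equivariant maps $\Ind F\to\Ind F'$ of degree $1$ are proportional.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\g_{>0}$ lowers the degree. In (2), $\varphi|_F$ extends to a morphism, which is $U$-linear and hence equal to $\varphi$. For (3), a highest weight vector of weight $\mu$ in $V\otimes F'$ is determined by its component in $V_{\mu-\mu'}\otimes F'_{\mu'}$.
\end{proof}

\section{The superalgebras $K'_4$, $CK_6$ and $E(5,10)$}
The three algebras below satisfy \textbf{H1} and \textbf{H2} and have depth $2$. In each case all weights of $V$ have multiplicity one. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is free of rank $2^{\dim V}$ over the central subalgebra $R=S(\g_{-2})$.

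For $K'_4$ we take as $\g$ its annihilation superalgebra. Here $\mathfrak s=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, $V=\C^2\otimes\C^2$ and $\dim\g_{-2}=1$. The space $\mathfrak z$ is spanned by the grading element $t$ and a central element $C$. Weights are written $(m,n,\mu_t,\mu_C)$ as in \cite{B1}. With $m,n\geq0$, the four quadrants are
\begin{align*}
\textbf{A}&:\ \big(m,n,-\tfrac{m+n}2,\tfrac{m-n}2\big),&
\textbf{B}&:\ \big(m,n,1+\tfrac{m-n}2,-1-\tfrac{m+n}2\big),\\
\textbf{C}&:\ \big(m,n,2+\tfrac{m+n}2,\tfrac{n-m}2\big),&
\textbf{D}&:\ \big(m,n,1+\tfrac{n-m}2,1+\tfrac{m+n}2\big).
\end{align*}

For $CK_6$ we take its annihilation superalgebra $\g=E(1,6)$. Here $\mathfrak s=\mathfrak{sl}(W)$ with $W=\C^4$, $V=\bigwedge^2W$, $\dim\g_{-2}=1$, and $\mathfrak z$ is spanned by the grading element $t$. Weights are written $(n_1,n_2,n_3;\mu_t)$ as in \cite{B2}. With $n_i\geq0$, the quadrants are
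\begin{gather*}
\textbf{A}:\ \big(n_1,n_2,0;-\tfrac{n_1}2-n_2\big),\qquad
\textbf{B}:\ \big(n_1,0,n_3;2+\tfrac{n_3-n_1}2\big),\\
\textbf{C}:\ \big(0,n_2,n_3;4+n_2+\tfrac{n_3}2\big).
\end{gather*}

\begin{thm}[\cite{BC,BKL2}; see also \cite{B1,B2}]\label{sing}
For $K'_4$ and $CK_6$, a finite Verma module contains, up to scalars, at most one highest weight singular vector of positive degree. The module is reducible (\emph{degenerate}) exactly when its weight lies in one of the quadrants and is not $(0,0,2,0)$, respectively $(0,0,0;4)$.
\end{thm}

The even part of the simple Lie superalgebra $\g=E(5,10)$ consists of the divergence-free polynomial vector fields in $x_1,\dots,x_5$. Its odd part consists of the closed polynomial $2$-forms. Let $W=\langle x_1,\dots,x_5\rangle=F(1,0,0,0)$. Then $\g_0=\mathfrak{sl}(W)$, the space $V=\bigwedge^2W$ is spanned by the $d_{ij}=dx_i\wedge dx_j$, and $\g_{-2}=W^*$ is spanned by the $\partial_i$. We have
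\begin{equation}\label{bracket}
[d_{ij},d_{lm}]=\partial_n\quad\text{if $(i,j,l,m,n)$ is an even permutation of $(1,\dots,5)$},
\end{equation}
and $[d_{ij},d_{lm}]=0$ if an index is repeated. We call \textbf{A}, \textbf{B}, \textbf{C} the families of weights $(m,n,0,0)$, $(m,0,0,n)$, $(0,0,m,n)$.

We grade the coadjoint module $\g^*=\bigoplus_j\g_j^*$ of $E(5,10)$ by placing $\g_j^*$ in degree $j+2$. Since $\g$ is simple, $\g^*$ has no proper nonzero graded submodule. Its lowest component is $W$, so $\g^*\cong I(1,0,0,0)$. By the polynomial Poincar\'e lemma,
\begin{equation}\label{h}
h(s):=\ch\g^*=\frac{(5-s^2)+s(10-10s^2+5s^4-s^6)}{(1-s^2)^5}.
\end{equation}

\section{The morphisms}
We label the weights in the quadrants by two integers. The first, $c$, names the complex, and the second, $k$, gives the place in it.

For $K'_4$ let $c\in\Z$ and call $k$ \emph{admissible} if $k\ne-1,-1-c$. Put $\bar a=a$ for $a\ge0$ and $\bar a=-a-2$ for $a\le-2$, and let
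\[
F_{c,k}=F\big(\overline{c+k},\ \bar k,\ k+2+\tfrac c2,\ -\tfrac c2\big).
\]
The weight lies in \textbf{C}, \textbf{B}, \textbf{D} or \textbf{A} according as neither, only the second, only the first, or both of $c+k$ and $k$ are negative.

For $CK_6$ and $E(5,10)$ let $r=\dim W\in\{4,5\}$ and $c\ge0$. Call $k$ \emph{admissible} if it lies in one of the following ranges, and let $F_{c,k}$ have the indicated highest weight for $\mathfrak{sl}_r$:
\begin{equation}\label{table}
\begin{array}{lll}
\textbf{A}:& k\le-c-r, & (c,\,-c-k-r,\,0,\dots,0),\\
\textbf{B}:& -c-1\le k\le1-r, & (1-r-k,\,0,\dots,0,\,c+k+1),\\
\textbf{C}:& k\ge0, & (0,\dots,0,\,k,\,c).
\end{array}
\end{equation}
For $CK_6$ the element $t$ acts on $F_{c,k}$ by $k+4+\frac c2$.

Call $c$ \emph{regular} if $c\ne0$ for $K'_4$, if $c\ge1$ for $CK_6$, and if $c\ge2$ for $E(5,10)$.

\begin{thm}[\cite{BC,B1} for $K'_4$; \cite{BKL2} for $CK_6$; \cite{KR2,R,CCK1} for $E(5,10)$]\label{known}
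Let $k<k'$ be consecutive admissible integers. If $k'=k+1$ or $c$ is regular, there is a nonzero morphism
\[
\nabla:\Ind F_{c,k}\longrightarrow\Ind F_{c,k'}
\]
of degree $k'-k$. For $E(5,10)$ and $c=1$ there is also a nonzero morphism $\nabla:M(1,0,0,0)\to M(0,0,0,1)$ of degree $11$. For fixed $c$, the composition of two consecutive morphisms is zero.
\end{thm}

For regular $c$, and for $c=1$ in the case of $E(5,10)$, we obtain a bilateral complex $\cM_c$. The degrees greater than $1$ which occur for regular $c$ are $2,3$ for $K'_4$, $3,5$ for $CK_6$, and $4,7$ for $E(5,10)$.

If $c$ is not regular, only the quadrants \textbf{A} and \textbf{C} occur. Let $k_0$ be the largest negative admissible integer. The morphisms of degree one form two complexes
\[
\cA_c:\ \cdots\to\Ind F_{c,k_0-1}\to\Ind F_{c,k_0}\to0,\qquad
\cC_c:\ 0\to\Ind F_{c,0}\to\Ind F_{c,1}\to\cdots.
\]
The $\cM_c$, together with $\cA_0$ and $\cC_0$, are the complexes whose homology we compute. For $K'_4$ they are those of \cite[Figure 1]{B1}.

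\section{Preliminaries on homogeneous bundles}
Let $\OO(-1)\subset V\otimes\OO_Y$ be the tautological line bundle, and write $E(k)=E\otimes\OO(k)$. We fix dual bases $\{v_\alpha\}$ of $V$ and $\{\ell_\alpha\}$ of $V^*=H^0(\OO(1))$. A $G$-equivariant holomorphic bundle on $Y$ is \emph{irreducible} if its fibre is an irreducible module for the stabilizer.

\begin{thm}[Bott \cite{Bott}]\label{bott}
Let $E$ be an irreducible equivariant bundle on $Y$, and let $P(k)=\chi(E(k))$.
\begin{enumerate}
\item $P$ is a polynomial of degree $\nu$ with real roots. If $P(k)=0$, then $E(k)$ has no cohomology.
\item If $P(k)\ne0$, let $i(k)$ be the number of roots of $P$ greater than $k$, counted with multiplicity. Then $F_k:=H^{i(k)}(E(k))$ is an irreducible $G$-module, and the other cohomology groups vanish.
\item For $k\gg0$, the highest weights of $F_{k+1}$ and $F_k$ differ by the highest weight $\omega$ of $V^*$.
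\end{enumerate}
\end{thm}

This is the usual statement for the weights $\lambda+k\omega+\rho$, where $\lambda$ is the weight defining $E$. Indeed, the positive coroots orthogonal to $\omega$ take constant positive values on these weights. The other $\nu$ positive coroots give increasing affine functions of $k$, whose product is a positive multiple of $P$ by Weyl's dimension formula.

For $K'_4$ we have $Y=\PP^1\times\PP^1$, and we put $E_c=\OO(c,0)$. For $CK_6$ and $E(5,10)$, $Y$ is the Grassmannian of planes in $W$. We put $E_c=\Sym^c\mathcal S^*$, where $\mathcal S$ is the tautological bundle of rank two.

\begin{lem}\label{bundles}
The bundle $E_c(k)$ has nonzero cohomology exactly when $k$ is admissible, and then $F_k\cong F_{c,k}$ as $\mathfrak s$-modules. The cohomological degree is $0$ in quadrant \textup{\textbf{C}} and $\nu$ in quadrant \textup{\textbf{A}}. The polynomial $P_c(k)=\chi(E_c(k))$ has $\nu$ distinct integer roots exactly when $c$ is regular.
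\end{lem}
\begin{proof}
For $K'_4$ we have $E_c(k)=\OO(c+k,k)$ and $P_c(k)=(k+1)(k+c+1)$, and the claim follows from the K\"unneth formula.

For the Grassmannian, $\nu=2r-4$, and Bott's algorithm \cite[Section 4.1]{W} applies to the sequence
\[
(c+k+r-1,\ k+r-2,\ r-3,\dots,1,0).
\]
Its entries are distinct exactly in the three ranges of \eqref{table}, where it has $2r-4$, $r-2$ and $0$ inversions. Sorting it and subtracting $(r-1,\dots,0)$ gives the highest weight of $F_k^*$, and dualizing gives \eqref{table}. Weyl's formula gives
\begin{equation}\label{P}
P_c(k)=\frac{c+1}{(r-1)!\,(r-2)!}\prod_{j=1}^{r-2}(k+j)(k+c+1+j).
\end{equation}
The roots are distinct exactly when $c\ge r-3$.
\end{proof}

We also need the homological perturbation lemma, in the following form.

\begin{lem}[see \cite{Cr}]\label{hpl}
Let $(X,\partial)$ be a complex and $T$ a complex with zero differential. Let $\iota:T\to X$ and $\pi:X\to T$ be chain maps, and let $\eta:X\to X$ have degree $-1$, with
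\[
\pi\iota=1,\qquad 1-\iota\pi=\partial\eta+\eta\partial,\qquad \eta^2=0,\qquad \eta\iota=0,\qquad \pi\eta=0.
\]
Let $\delta:X\to X$ have degree $1$, with $(\partial+\delta)^2=0$ and $\eta\delta$ nilpotent. Then $D=\sum_{m\ge0}(-1)^m\pi\delta(\eta\delta)^m\iota$ is a differential on $T$, and $(T,D)$ is homotopy equivalent to $(X,\partial+\delta)$.
\end{lem}

\section{Homology}
Given an irreducible equivariant bundle $E$ and a character $\kappa$ of $\mathfrak z$, we regard $F_k$ as a $\g_0$-module by letting $\mathfrak z$ act through $\kappa-k\zeta$. The modules $F_{c,k}$ arise in this way from $E_c$. Our main results are the next two theorems.

\begin{thm}\label{general}
Let $\g$ satisfy \textup{\textbf{H1}} and \textup{\textbf{H2}}. Let $E$ be an irreducible equivariant bundle on $Y$ such that $P(k)=\chi(E(k))$ has $\nu$ distinct integer roots. For an integer $k$ with $P(k)\neq0$, let $k'$ be the next such integer. Suppose that for all $k\gg0$ there is a nonzero morphism $\Ind F_k\to\Ind F_{k+1}$ of degree one.
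\begin{enumerate}
\item There are nonzero morphisms $D_k:\Ind F_k\to\Ind F_{k'}$ of degree $k'-k$ which form an exact bilateral complex.
\item If nonzero morphisms $\varphi_k:\Ind F_k\to\Ind F_{k'}$ of degree $k'-k$ form a complex, then each $\varphi_k$ is a scalar multiple of $D_k$. In particular, this complex is exact.
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
For $K'_4$, $CK_6$ and $E(5,10)$, the complex $\cM_c$ is exact for every regular $c$. The remaining complexes are exact except at the following modules.
\[
\begin{array}{c|c|c|c}
\text{algebra}&\text{complex}&\text{module}&\text{homology}\\ \hline
K'_4&\cA_0&M(0,0,0,0)&\C\\
&\cC_0&M(1,1,3,0)&\C\\ \hline
CK_6&\cA_0&M(0,0,0;0)&\C\\
&\cC_0&M(0,1,0;5)&\C\\ \hline
E(5,10)&\cA_0&M(0,1,0,0)&\g^*\\
&\cA_0&M(0,0,0,0)&\C\\
&\cC_0&M(0,0,1,0)&\g^*\\
&\cC_0&M(0,0,2,0)&\C\\
&\cM_1&M(1,1,0,0)&\g^*\\
&\cM_1&M(1,0,0,0)&\C\\
&\cM_1&M(0,0,1,1)&K
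\end{array}
\]
Here $\C$ is the trivial module, and $K=M(1,0,0,0)/\nabla M(1,1,0,0)$ is a nonsplit extension $0\to\C\to K\to\g^*\to0$.
\end{thm}

The case of $K'_4$ is \cite[Theorem 6.1]{B1}, and the quadrants \textbf{A} and \textbf{C} for $CK_6$ are the main result of \cite{B2}. Our proof uses neither. We first draw a consequence.

\begin{cor}\label{irr}
For $K'_4$ and $CK_6$, the image of each morphism $\nabla$ is irreducible. Every degenerate finite Verma module has length $2$, except for $M(1,1,3,0)$ and $M(0,1,0;5)$, which have length $3$. For regular $c$, the complex $\cM_c$ truncated at $\Ind F_{c,k}$ is a resolution of $I(F_{c,k})$.
\end{cor}
\begin{proof}
By Theorem \ref{sing}, $\Ima\nabla$ is generated by the unique highest weight singular vector of positive degree in the target. A nonzero submodule of $\Ima\nabla$ is graded, because $t\in\g_0$. By Lemma \ref{basic}(1) it contains that vector, so $\Ima\nabla$ is irreducible. The other statements now follow from Theorem \ref{main}.
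\end{proof}

\subsection{The exact complex attached to a bundle}
The first step involves only $\g_{\le0}$.

\begin{prop}\label{tate}
Let $E$ be an equivariant holomorphic bundle on $Y$, and put
\[
T^p=\bigoplus_{i=0}^{\nu}U\otimes H^i(E(p-i)).
\]
There are $U$-linear $G$-equivariant maps $D:T^p\to T^{p+1}$ which make $T$ an exact complex and satisfy
\begin{equation}\label{shape}
D\big(1\otimes H^i(E(k))\big)\subset\bigoplus_{m=0}^{i}U_{m+1}\otimes H^{i-m}(E(k+m+1)).
\end{equation}
The component with $m=0$ is $1\otimes f\mapsto\sum_\alpha v_\alpha\otimes\ell_\alpha f$.
\end{prop}
\begin{proof}
Let $[v]\in Y$, so that $v^2=0$ in $U$. Choose a homogeneous ordered basis of $\g_{<0}$ whose last element is $v$. The Poincar\'e--Birkhoff--Witt theorem gives $U=U'\oplus U'v$, where $U'$ is spanned by the ordered monomials without $v$. Right multiplication by $v$ is injective on $U'$ and zero on $U'v$. Hence
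\begin{equation}\label{fibre}
0\to U_0\xrightarrow{\ \cdot v\ }U_1\xrightarrow{\ \cdot v\ }U_2\xrightarrow{\ \cdot v\ }\cdots
\end{equation}
is exact.

Let $\Omega^i(k)$ be the space of smooth $(0,i)$-forms on $Y$ with values in $E(k)$. On $X^p=\bigoplus_{k+i=p}U\otimes\Omega^i(k)$ define
\[
\partial(u\otimes\phi)=(-1)^k\,u\otimes\bar\partial\phi,\qquad
\delta(u\otimes\phi)=\sum_\alpha uv_\alpha\otimes\ell_\alpha\phi\qquad(\phi\in\Omega^i(k)).
\]
Both maps are $U$-linear and $G$-equivariant. They anticommute because the $\ell_\alpha$ are holomorphic. Over the point $[v]$, once $\OO(-1)$ is trivialized by $v$, the map $\delta$ is right multiplication by $v$. In particular $\delta^2=0$.

For fixed $i$, the complex $(U\otimes\Omega^i(\bullet),\delta)$ is the direct sum, over $w\in\Z$, of the complexes
\[
0\to U_0\otimes\Omega^i(w)\to U_1\otimes\Omega^i(w+1)\to\cdots.
\]
Each of them consists of the sections of a complex of smooth vector bundles, which is exact on fibres by \eqref{fibre}. Such a complex of bundles splits, so its complex of sections is exact. The filtration of $X$ by $i$ is finite. Therefore $(X,\partial+\delta)$ is exact.

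Choose Hermitian metrics on $Y$ and on the $E(k)$ which are invariant under a maximal compact subgroup $G_{\mathbb R}$ of $G$. Identify $H^i(E(k))$ with the harmonic forms. Let $\iota$ be the inclusion, $\pi$ the harmonic projection, and $\eta=(-1)^k\bar\partial^*\mathcal G$, where $\mathcal G$ is the Green operator. Extend these maps $U$-linearly. By Hodge theory they satisfy the identities of Lemma \ref{hpl}, and they commute with $G_{\mathbb R}$. Since $\eta\delta$ lowers $i$ by one, it is nilpotent.

Lemma \ref{hpl} now gives an exact complex $(T,D)$. The term $\pi\delta(\eta\delta)^m\iota$ contains $m+1$ factors $\delta$ and $m$ factors $\eta$. This gives \eqref{shape} and the formula for $m=0$. Finally, the components of $D$ are $G_{\mathbb R}$-equivariant linear maps between finite-dimensional $G$-modules, so they are $G$-equivariant.
\end{proof}

If $\mathfrak z$ acts on $H^i(E(k))$ by $\kappa-k\zeta$, then \eqref{shape} shows that $D$ commutes with all of $\g_0$.

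\begin{proof}[Proof of Theorem \ref{general}]
The $k'-k-1$ integers between $k$ and $k'$ are simple roots of $P$, and all roots of $P$ are integers. Hence $k'+i(k')=k+i(k)+1$. So each $T^p$ is a single module $U\otimes F_k$, and the next term is $U\otimes F_{k'}$. By \eqref{shape}, the differential $D_k$ between them has degree $k'-k$.

No $D_k$ is zero. Otherwise the preceding differential would be surjective, whereas its image lies in positive degree. Thus $D_k$ is injective on $F_k$, and exactness gives
\begin{equation}\label{lowest}
\text{the lowest component of $\Ker D_{k'}=U\cdot D_k(F_k)$ is $D_k(F_k)$, in degree $k'-k$.}
\end{equation}

(1) For $k\gg0$ we have $k'=k+1$. By Theorem \ref{bott}(3), the difference of the highest weights of $F_k$ and $F_{k+1}$ is the lowest weight of $V$, which has multiplicity one. By Lemma \ref{basic}(3), $D_k$ is a multiple of the given morphism, and so it is a morphism.

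Now suppose that $D_{k'}$ is a morphism. Its kernel is a graded $\g$-submodule. By \eqref{lowest} and Lemma \ref{basic}(1), $D_k(F_k)$ consists of singular vectors. By Lemma \ref{basic}(2), $D_k$ is a morphism. Descending induction proves (1).

(2) For $k\gg0$ the claim is again Lemma \ref{basic}(3). Suppose that $\varphi_{k'}$ is a nonzero multiple of $D_{k'}$. Then $\varphi_k(F_k)$ lies in $\Ker D_{k'}$ and in degree $k'-k$. By \eqref{lowest} it lies in $D_k(F_k)$, and Schur's lemma shows that $\varphi_k$ is a multiple of $D_k$. We conclude by descending induction.
\end{proof}

Together with Lemma \ref{bundles} and Theorem \ref{known}, this proves Theorem \ref{main} for regular $c$.

\subsection{Homology of the complexes $\cA_c$ and $\cC_c$}
Suppose that $c$ is not regular. Let $H_j(\cA_c)$ be the homology at $\Ind F_{c,k_0-j}$, and $H^j(\cC_c)$ the homology at $\Ind F_{c,j}$. Both are zero for $j<0$. In the rest of this section we give $U_a\otimes F_{c,k}$ the degree $a-k+k_0$. The differentials of $\cA_c$ and $\cC_c$ preserve this degree, so the homology spaces are graded $\g$-modules.

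\begin{prop}\label{halves}
Put $e=k_0+\nu+1$. For every $j\in\Z$ there is a degree-preserving, $U$-linear and $\g_0$-equivariant isomorphism
\[
H_j(\cA_c)\cong H^{e-j}(\cC_c).
\]
In particular, $H_j(\cA_c)$ and $H^j(\cC_c)$ vanish for $j>e$. We have $e=2$ for $E(5,10)$ with $c=0$, and $e=1$ in the other three cases.
\end{prop}
\begin{proof}
Apply Proposition \ref{tate} to $E_c$, whose twists have only $H^0$ and $H^\nu$. By \eqref{shape}, the terms $U\otimes H^0(E_c(k))$ form a subcomplex $T^+$. The quotient $T^-$ consists of the terms $U\otimes H^\nu(E_c(k))$. In both complexes the differential is the component with $m=0$.

Multiplication by a nonzero linear form is injective on $H^0$. It is surjective on $H^\nu$, because a hyperplane section of $Y$ has dimension $\nu-1$. So the differentials between nonzero terms of $T^\pm$ are nonzero. By Lemma \ref{basic}(3) they agree, up to nonzero scalars, with those of $\cC_c$ and $\cA_c$.

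Since $T$ is exact, the connecting map $H^p(T^-)\to H^{p+1}(T^+)$ is an isomorphism. It has the stated properties because $D$ has them. The module $\Ind F_{c,k_0-j}$ lies in position $p=k_0-j+\nu$, so $p+1=e-j$. The pairs $(k_0,\nu)$ are $(-2,2)$ for $K'_4$ and $(-4,4)$ for $CK_6$. For $E(5,10)$ they are $(-5,6)$ if $c=0$ and $(-6,6)$ if $c=1$.
\end{proof}

\begin{lem}\label{ends}
For all three algebras, $H_0(\cA_0)$ and $H^e(\cC_0)$ are isomorphic to the trivial module, and $H^0(\cC_0)=H_e(\cA_0)=0$.
\end{lem}
\begin{proof}
The $\g_0$-module $F_{0,k_0}$ is trivial, and the last map of $\cA_0$ has image $UV$. So $H_0(\cA_0)=U/UV=\C$. By Proposition \ref{halves}, $H^e(\cC_0)$ is one-dimensional with zero action of $\g_0$. Since it is graded, all of $\g$ acts on it by zero.

The first map of $\cC_0$ is a nonzero multiple of $u\mapsto\sum_\alpha uv_\alpha\otimes\ell_\alpha$. If $u$ is in its kernel, then $uV=0$, and hence $u\g_{-2}=0$. As $U$ is free over $R$, this forces $u=0$. So $H^0(\cC_0)=0$, and $H_e(\cA_0)=0$ by Proposition \ref{halves}.
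\end{proof}

This completes the proof of Theorem \ref{main} for $K'_4$ and $CK_6$, where $e=1$.

\subsection{The two remaining cases for $E(5,10)$}
Let $\g=E(5,10)$, so that $\ch U=(1+s)^{10}/(1-s^2)^5$. Since $\dim F(c,j,0,0)=P_c(j)$, formula \eqref{P} gives
\[
\sum_{j\geq0}\dim F(0,j,0,0)\,s^j=\frac{1+3s+s^2}{(1-s)^7},\qquad
\sum_{j\geq0}\dim F(1,j,0,0)\,s^j=\frac{5+5s}{(1-s)^7}.
\]
By Proposition \ref{halves} and Lemma \ref{ends}, $\cA_0$ and $\cA_1$ have homology only for $j=0,1$. In each degree they are finite complexes. Taking Euler characteristics, we get
\begin{align}
1-\ch H_1(\cA_0)&=\frac{1-5s^2-5s^3+s^5}{(1-s^2)^5},\label{chi0}\\
\ch K-\ch H_1(\cA_1)&=\frac{5+10s-10s^3-5s^4}{(1-s^2)^5},\label{chi1}
\end{align}
where $K=H_0(\cA_1)$.

A scalar matrix $\vartheta\in SL_5$ acts on $U_a$ by $\vartheta^{2a}$ and on $F(c,j,0,0)$ by $\vartheta^{c+2j}$. It therefore acts by $\vartheta^{c+2a}$ on the part of degree $a$ of the homology of $\cA_c$. By Proposition \ref{halves}, the same holds for $\cC_c$.

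\begin{lem}\label{recognize}
Let $N$ be a graded $\g$-module with $\ch N=s^ah(s)$. Suppose that $N_a$ is an $SL_5$-module on which each scalar matrix $\vartheta$ acts by $\vartheta$. Then $N\cong\g^*$.
\end{lem}
\begin{proof}
We have $\dim N_a=5$. The only nontrivial $SL_5$-modules of dimension $5$ are $W$ and $W^*$, and the action of the centre shows that $N_a\cong W$. By Lemma \ref{basic}, $U\cdot N_a$ is a nonzero graded quotient of $M(1,0,0,0)$. It therefore maps onto $I(1,0,0,0)=\g^*$. Comparing characters, we find that $U\cdot N_a=N$ and that this map is bijective.
\end{proof}

\begin{lem}\label{K}
We have $\ch K=h(s)+s^2$, and there is a nonsplit exact sequence of $\g$-modules $0\to\C\to K\to\g^*\to0$.
\end{lem}
\begin{proof}
We have $K_0=W$ and $K_1=(V\otimes W)/F(1,1,0,0)=\bigwedge^3W$. Hence the elements $y_{ijl}=d_{ij}x_l$ of $K$ are skew-symmetric in $i,j,l$.

We first show that the $x_i$ and the $y_{ijl}$ generate $K$ over $R$. In $K/\g_{-2}K$ the $d_{ij}$ anticommute. The class of $d_{ij}d_{lm}x_n$ is therefore skew-symmetric in $(l,m,n)$ and in $(i,j,n)$, and so in all five indices. It also changes sign under the even permutation exchanging $(i,j)$ with $(l,m)$. So it is zero. Thus $K/\g_{-2}K$ lies in degrees $0$ and $1$, and $K=RK_0+RK_1$.

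Put $z_n=\partial_nx_n\in K$ and $Z=z_1+\dots+z_5$. For an even permutation $(i,j,l,m,n)$, the element $t_{ij}=d_{ij}y_{lmn}$ depends only on the set $\{i,j\}$. By \eqref{bracket}, $t_{ij}+t_{lm}=z_n$. The alternating sum of these relations along the cycle of pairs $12,\,34,\,15,\,23,\,45,\,12$ is
\[
2t_{12}=z_5-z_2+z_4-z_1+z_3=Z-2z_1-2z_2 .
\]
We apply $d_{12}$ to this identity. Since $d_{12}^2=0$ and $d_{12}x_1=d_{12}x_2=0$, we obtain $d_{12}Z=0$. The element $Z$ is $\mathfrak{sl}_5$-invariant, so $VZ=0$. This gives
\[
UZ=\C Z,\qquad \sum_l\partial_l\,y_{ijl}=0\quad\text{for all $i,j$.}
\]
Consequently, the $R$-module $K/\C Z$ is a quotient of the direct sum of the cokernels of
\[
R\longrightarrow R\otimes W\qquad\text{and}\qquad R\otimes\textstyle\bigwedge^2W\longrightarrow R\otimes\bigwedge^3W,
\]
where both maps are multiplication by $\sum_l\partial_l\otimes x_l$. These maps belong to the Koszul complex $R\otimes\bigwedge^\bullet W$, which is exact except at $\bigwedge^5W$. With generators in degrees $0$ and $1$, the two cokernels therefore have as characters the two summands of \eqref{h}. Thus $\ch K\le h(s)+s^2$ coefficientwise.

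On the other hand, $K$ is a nonzero graded quotient of $M(1,0,0,0)$. It maps onto $\g^*$, so $\ch K\ge h(s)$. By \eqref{chi1} we have $\dim K_2\ge25$, while the coefficient of $s^2$ in $h$ is $24$. Hence $\ch K=h(s)+s^2$. The kernel of $K\to\g^*$ is one-dimensional, hence trivial. The sequence does not split: $K$ is generated by $K_0=W$, which any map to the trivial module must kill.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $c=0$. From \eqref{h} and \eqref{chi0} we get $\ch H_1(\cA_0)=s^3h(s)$. In degree $3$ the centre acts by $\vartheta^6=\vartheta$. By Proposition \ref{halves}, the same statements hold for $H^1(\cC_0)$. Lemma \ref{recognize} identifies both modules with $\g^*$. The other homology spaces for $c=0$ are given by Lemma \ref{ends}.

Let $c=1$. From \eqref{chi1} and Lemma \ref{K} we get
\[
\ch H_1(\cA_1)=\frac{5s^5+10s^6-s^7-10s^8+5s^{10}-s^{12}}{(1-s^2)^5}=s^5h(s).
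\]
In degree $5$ the centre acts by $\vartheta^{11}=\vartheta$. As before,
\[
H_1(\cA_1)\cong\g^*,\qquad H^0(\cC_1)\cong\g^*.
\]
Next, consider the composition $M(1,0,0,0)\to K\to H^1(\cC_1)$, whose second map is the isomorphism of Proposition \ref{halves}. It is $U$-linear and $\g_0$-equivariant, and it sends $W$ to the lowest component. By Lemma \ref{basic} it is a morphism. Hence $H^1(\cC_1)\cong K$ as $\g$-modules.

It remains to join $\cA_1$ to $\cC_1$. The module $H^0(\cC_1)\cong\g^*$ is the kernel of $\nabla:M(0,0,0,1)\to M(0,0,1,1)$. Its lowest component has degree $5$, and $k_0=-6$, so this component lies in $U_{11}\otimes F(0,0,0,1)$. Hence there is, up to a scalar, exactly one nonzero morphism $M(1,0,0,0)\to M(0,0,0,1)$ of degree $11$ with image in this kernel, and it maps onto the kernel. So $\cM_1$ is exact at $M(0,0,0,1)$. Its homology at $M(1,0,0,0)$ is $\Ker(K\to\g^*)=\C$. At all other places it has the homology of $\cA_1$ or $\cC_1$.
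\end{proof}

\begin{rem}
From Theorem \ref{known} we needed only the morphisms of degree one in quadrant \textbf{C} and, for nonregular $c$, those in quadrant \textbf{A}. The existence of all the other morphisms listed there is a consequence of the proofs above.
\end{rem}

\section{Size}
We measure the size of a module by its rank over $R$. For $K'_4$ this is four times the size computed in \cite{B1}. For $CK_6$ it is the rank of the corresponding conformal module over $\C[\partial]$.

\begin{prop}\label{size}
For $CK_6$, the irreducible modules with weights in the three quadrants have the following ranks:
\begin{align*}
\textup{\textbf{A}}:\quad&\tfrac43(n_1+1)\big[2(n_2+1)^2(n_1+n_2+2)^2-(n_1+2n_2+2)(n_1+2n_2+4)\big],\\
\textup{\textbf{B}}:\quad&\tfrac43(n_1+n_3+3)\big[2(n_1+1)^2(n_3+2)^2-(n_3-n_1)(n_3-n_1+2)\big],\\
\textup{\textbf{C}}:\quad&\tfrac43(n_3+1)\big[2(n_2+2)^2(n_2+n_3+3)^2-(2n_2+n_3+4)(2n_2+n_3+6)\big].
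\end{align*}
\end{prop}

For example, $I(1,0,0;-\frac12)$ has rank $8$ and $I(0,0,0;2)$ has rank $32$. We deduce the proposition from a formula which applies to all the exact complexes above, including those of $E(5,10)$.

\subsection{The character}
\begin{prop}\label{char}
In the setting of Theorem \ref{general}, grade $\Ima D_k$ as a quotient of $\Ind F_k$. Then
\[
\ch\Ima D_k=(-1)^{i(k)}\,\ch U\,\sum_{j\ge0}(-s)^jP(k-j).
\]
If $\g$ has depth $2$, then $\rk_R\Ima D_k=(-1)^{i(k)}\,2^{\dim V}Q(k)$, where $Q$ is the unique polynomial with $Q(k)+Q(k-1)=P(k)$.
\end{prop}
\begin{proof}
The modules $\Ind F_l$ with $l\le k$ form a resolution of $\Ima D_k$. The term $\Ind F_l$ is generated in degree $k-l$ and has homological degree $k+i(k)-l-i(l)$. Since $\dim F_l=(-1)^{i(l)}P(l)$, the first formula follows.

The series $f_k(s)=\sum_j(-s)^jP(k-j)$ is a rational function of $s$ whose only possible pole is $s=-1$. It depends polynomially on $k$, and $f_k+sf_{k-1}=P(k)$. Hence $f_k(1)=Q(k)$. The rank of a finitely generated graded $R$-module $N$ is the value at $s=1$ of $(1-s^2)^{\dim\g_{-2}}\ch N$. This gives the second formula.
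\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
Put $a(k)=(k+2)(k+c+3)$. By \eqref{P}, $P_c(k)=\frac{c+1}{12}\,a(k)\,a(k-1)$. Using $a(k)-a(k-1)=2k+c+4$, one checks that
\[
Q_c(k)=\frac{c+1}{48}\big[2a(k)^2-(2k+c+4)(2k+c+6)\big]
\]
satisfies $Q_c(k)+Q_c(k-1)=P_c(k)$. All the $i(k)$ are even. For $c\ge1$, Corollary \ref{irr} and Proposition \ref{char} therefore give $\rk I(F_{c,k})=64\,Q_c(k)$.

The same formula holds for $c=0$. In quadrant \textbf{A}, the truncations of $\cA_0$ are resolutions of the modules $I(F_{0,k})$, so the proof of Proposition \ref{char} applies unchanged. In quadrant \textbf{C}, the irreducible module $\Ind F_{0,0}$ has rank $64=64\,Q_0(0)$. The homology of $\cC_0$ has rank zero, so
\[
\rk I(F_{0,k})+\rk I(F_{0,k-1})=64\,P_0(k)\qquad(k\ge1),
\]
and the formula follows by induction.

Finally, we substitute for $(c,k)$ the values $(n_1,-n_1-n_2-4)$ in \textbf{A}, $(n_1+n_3+2,-n_1-3)$ in \textbf{B}, and $(n_3,n_2)$ in \textbf{C}.
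\end{proof}

\end{document}
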